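\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Pole orders and automorphisms preserving a curve]{Pole orders and automorphisms of the plane preserving a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{\mathbf k}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Blanc and Stampfli showed that, over any field, the stabiliser of a curve in the automorphism group of the affine plane is algebraic, unless the curve is a union of parallel lines in suitable coordinates. We give a short proof of their theorem. It consists in choosing coordinates whose poles on the curve have the smallest possible order.
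\end{abstract}

\maketitle

\section{Introduction}
Fix any field $\K$. By a \emph{curve} $\Gamma\subset\A^2=\A^2_\K$ we mean the closed subscheme given by a non-constant square-free polynomial $F\in\K[x,y]$, which may be reducible. We write $\Aut(\A^2,\Gamma)$ for the group of $\K$-automorphisms $g$ of $\A^2$ with $g(\Gamma)=\Gamma$, that is, with $g^*F\in\K F$, where $g^*F=F\circ g$. Following \cite{BS15}, we call $\Gamma$ a \emph{fence} when $F\in\K[x]$. Two curves are \emph{equivalent} if an automorphism of $\A^2$ maps one onto the other.

As in \cite{BS15}, algebraic groups are described by their $\K$-points, and a subgroup of $\Aut(\A^2)$ is called \emph{algebraic} if it is closed and its elements have bounded degree. The condition $g^*F\in\K F$ is closed, so for $\Aut(\A^2,\Gamma)$ only the degree is at issue. The basic examples are the affine group $\Aff(\A^2)$, formed by the automorphisms of degree~$1$, and the triangular groups
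\[
\J_n=\{(x,y)\mapsto(ax+P(y),by+c)\mid a,b\in\K^*,\ c\in\K,\ P\in\K[y],\ \deg P\le n\}.
\]
The purpose of this note is to give a short proof of \cite[Theorem~1]{BS15}.

\begin{thm}[Blanc--Stampfli]\label{Thm:Main}
Every curve in $\A^2$ is equivalent to a curve $\Gamma$ of one of the two kinds below.
\begin{enumerate}[$i)$]
\item $\Gamma$ is a fence $F(x)=0$, and $\Aut(\A^2,\Gamma)$ consists of the maps
\[
(x,y)\mapsto(ax+b,\ cy+P(x))
\]
with $a,c\in\K^*$, $b\in\K$, $P\in\K[x]$ and $F(ax+b)/F(x)\in\K^*$.
\item $\Aut(\A^2,\Gamma)$ is the stabiliser of $\Gamma$ in $\Aff(\A^2)$, or in $\J_n$ for some $n\ge1$. Furthermore, $\Aut(\Gamma)$ is an algebraic group, and restriction to $\Gamma$ is an isomorphism from $\Aut(\A^2,\Gamma)$ onto a closed subgroup of it.
\end{enumerate}
Thus $\Aut(\A^2,\Gamma)$ is algebraic exactly when $\Gamma$ is not equivalent to a fence.
\end{thm}

Blanc and Stampfli factorise automorphisms into elementary links between completions of $\A^2$. They follow the singularities of $\Gamma$ at infinity through the links, construct a sequence of links which is shown to terminate, and then treat separately the curves that are transversal to the line at infinity.

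There is also an older, algebraic, line of work. An automorphism preserving a curve is conjugate to an affine or a triangular one, by results of Lane over $\mathbb C$ (see the account in \cite{DY07}) and of Makar-Limanov, Shpilrain and Yu \cite{MSY07} over any field; see \cite{BeSm91} and \cite{Abb23} for the dynamical point of view. The proof given by Drensky and Yu \cite[\S4]{DY07} shows in fact that the whole group $\Aut(\A^2,\Gamma)$ is conjugate into $\Aff(\A^2)$ or $\bigcup_n\J_n$, and it is the shortest earlier route to this part of Theorem~\ref{Thm:Main} that we know. It analyses the weighted homogeneous components of $F$ in order to bound word lengths in the amalgamated product structure of $\Aut(\A^2)$, and then applies the theorem on subgroups of bounded length in an amalgam.

We measure the coordinates on the curve, instead of measuring the curve in the coordinates. Let $\delta(f)$ be the largest order of a pole of $f|_\Gamma$. This number is invariant under $\Aut(\A^2,\Gamma)$ and behaves like the degree of a polynomial in one variable. A single inequality, \eqref{Eq:Max} below, then shows that if $\max\{\delta(x),\delta(y)\}$ is as small as possible, the group is already affine or triangular, up to an affine change of coordinates. The same function bounds $n$ and makes $\Aut(\Gamma)$ an algebraic group. No blow-up, Newton polygon or theorem on amalgams is needed, and the argument is the same for all fields and all curves not equivalent to a fence.

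The closest precedent for this method is due to Shpilrain and Yu \cite[Proposition~2.2 and \S4]{SY99}. They study the equivalence of polynomially parametrised curves $t\mapsto(u(t),v(t))$ by applying peak reduction to $\max\{\deg u,\deg v\}$, and $\delta$ extends this degree to arbitrary curves. The growth of degrees along a reduced word, of which \eqref{Eq:Max} is a version, is classical (see \cite[\S2]{FM89}).

Besides the first properties of function fields, recalled in \S\ref{Sec:Poles}, we use one result without proof. It is the theorem of Jung and van der Kulk \cite{Jun42,VdK53}, in its weakest form: \emph{over any field, $\Aut(\A^2)$ is generated by $\Aff(\A^2)$ and the groups $\J_n$}. This is also the starting point of \cite{MSY07} and \cite{DY07}. In \cite{BS15} its role is played by the classical factorisation into links, which implies it. Section~\ref{Sec:Rem} puts it in a convenient form, and Section~\ref{Sec:Proof} proves Theorem~\ref{Thm:Main}.

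\section{Reminders on coordinates of $\A^2$}\label{Sec:Rem}
Angle brackets denote the linear span over $\K$.

\begin{defn}
A \emph{coordinate system} is a pair $(u,v)$ with $\K[u,v]=\K[x,y]$. Its members are called \emph{coordinates}, and the three-dimensional space $\langle1,u,v\rangle$ is called a \emph{frame}.
\end{defn}

If $1,u',v'$ is any basis of a frame, then $(u',v')$ is a coordinate system.

\begin{lem}\label{Lem:Coord}
If $(u,v)$ and $(u,w)$ are coordinate systems, then $w=av+P(u)$ for some $a\in\K^*$ and $P\in\K[t]$.
\end{lem}
\begin{proof}
Over the domain $\K[u]$, each of $v,w$ is a polynomial in the other. So $w$ has degree $1$ in $v$, and its leading coefficient is a unit of $\K[u]$.
\end{proof}

The next lemma is the usual decomposition into generalised H\'enon maps \cite{FM89}; it describes a path in the tree studied in \cite{Lam01}. We need only its existence.

\begin{lem}\label{Lem:Chain}
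Let $V\ne V'$ be two frames. There are frames $V_i=\langle1,u_i,u_{i+1}\rangle$, $0\le i\le m$, with $m\ge1$, $V_0=V$ and $V_m=V'$, such that for $1\le i\le m$
\[
u_{i+1}-a_iu_{i-1}=P_i(u_i),\qquad\text{where } a_i\in\K^*,\ P_i\in\K[t],\ \deg P_i\ge2.
\]
\end{lem}
\begin{proof}
By the theorem of Jung and van der Kulk, any two coordinate systems are connected by affine substitutions and substitutions $(u,v)\mapsto(au+P(v),bv+c)$. The former do not change the frame, and the latter keep $v$ in it. Hence there is a sequence of frames $V=V_0,\dots,V_m=V'$ such that $V_{i-1}\cap V_i$ contains a non-constant polynomial $u_i$, for $1\le i\le m$. Take a shortest such sequence.

For $0<i<m$, the elements $1,u_i,u_{i+1}$ form a basis of $V_i$, since otherwise $u_i\in\langle1,u_{i+1}\rangle\subset V_{i+1}$ and $V_i$ could be omitted. Choose $u_0$ and $u_{m+1}$ so that the same holds for $i=0$ and $i=m$. Lemma~\ref{Lem:Coord}, applied to $(u_i,u_{i-1})$ and $(u_i,u_{i+1})$, gives the relation, and $\deg P_i\ge2$ because $V_{i-1}\ne V_i$.
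\end{proof}

\section{Pole orders and the proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}
In this section $\Gamma$ is a curve with equation $F$, and we write $G=\Aut(\A^2,\Gamma)$ and $A=\K[x,y]/(F)$.

\subsection{The largest order of a pole}\label{Sec:Poles}
Let $K_1,\dots,K_s$ be the function fields of the irreducible components of $\Gamma$ over $\K$. As $F$ is square-free, $K_1\times\dots\times K_s$ is the total ring of fractions of $A$. A \emph{place} of $\Gamma$ is a place $p$ of one of the $K_j/\K$, and $\ord_p$ is its valuation, normalised to have value group $\mathbb Z$.

We use the following facts, valid in a function field of one variable over any field $\K$ \cite[\S\S1.1--1.4]{Sti09}. An element has finitely many poles, and if it has none then it is algebraic over $\K$. The elements whose poles lie in a given finite set and have order at most $r$ form a finite-dimensional $\K$-vector space.

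\begin{defn}
For $f\in A$, let $\delta(f)$ be the least integer $r\ge0$ such that $\ord_p(f)\ge-r$ for all places $p$ of $\Gamma$. For $f\in\K[x,y]$, put $\delta(f)=\delta(f|_\Gamma)$.
\end{defn}

\begin{lem}\label{Lem:Delta}
The function $\delta$ has the following properties, for all $f,f'\in A$.
\begin{enumerate}[$i)$]
\item $\delta(\sigma^*f)=\delta(f)$ for $\sigma\in\Aut(\Gamma)$.
\item $\delta(af+bf')\le\max\{\delta(f),\delta(f')\}$ for $a,b\in\K$.
\item $\delta(P(f))=\deg P\cdot\delta(f)$ for non-zero $P\in\K[t]$.
\item If $\Gamma$ is not equivalent to a fence, then $\delta(u)>0$ for every coordinate $u$.
\end{enumerate}
\end{lem}
\begin{proof}
An automorphism of $A$ extends to its total ring of fractions and permutes the places, which gives $i)$. Assertion $ii)$ is the ultrametric inequality. For $iii)$, note that $\ord_p(P(f))=\deg P\cdot\ord_p(f)$ if $p$ is a pole of $f$, and that $\ord_p(P(f))\ge0$ otherwise.

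For $iv)$, let $(u,v)$ be a coordinate system with $\delta(u)=0$. The image of $u$ in each $K_j$ is algebraic over $\K$, so $F$ divides $Q(u)$ for some non-zero $Q\in\K[t]$. Comparing degrees in $v$, we get $F\in\K[u]$. The automorphism $(u,v)$ of $\A^2$ therefore maps $\Gamma$ onto a fence.
\end{proof}

\subsection{Minimal frames}
For a frame $V=\langle1,u,v\rangle$, let $\delta(V)$ be the maximum of $\delta$ on $V$. By Lemma~\ref{Lem:Delta}\,$ii)$, it equals $\max\{\delta(u),\delta(v)\}$. Since these numbers are non-negative integers, some frame minimises $\delta(V)$. The heart of the proof is the following statement.

\begin{prop}\label{Prop:Key}
Assume that $\Gamma$ is not equivalent to a fence. Let $V$ be a frame for which $d=\delta(V)$ is minimal, and let $W=\{f\in V\mid\delta(f)<d\}$. Then $G$ preserves $V$, or else $W$ has dimension $2$ and $G$ preserves $W$.
\end{prop}
\begin{proof}
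By Lemma~\ref{Lem:Delta}, $W$ is a proper subspace of $V$ containing $1$. Let $g\in G$ and $V'=g^*V$. As $\delta$ is invariant,
\[
\delta(V')=d\qquad\text{and}\qquad g^*W=\{f\in V'\mid\delta(f)<d\}.
\]
In particular, $g^*W=W$ if $V'=V$. It thus suffices to show that if $V'\ne V$, then $\dim W=2$ and $g^*W=W$.

Join $V$ to $V'$ by Lemma~\ref{Lem:Chain}. For $1\le i\le m$, Lemma~\ref{Lem:Delta} gives
\begin{equation}\label{Eq:Max}\tag{$*$}
\delta(u_i)<\deg P_i\cdot\delta(u_i)=\delta(u_{i+1}-a_iu_{i-1})\le\max\{\delta(u_{i-1}),\delta(u_{i+1})\}.
\end{equation}
So the sequence $\delta(u_0),\dots,\delta(u_{m+1})$ can attain its maximum only at its two ends. There it is at most $d$, because $u_0\in V$ and $u_{m+1}\in V'$. Hence
\[
\delta(u_i)<d\qquad\text{for }1\le i\le m.
\]
If $m\ge2$, the frame $\langle1,u_1,u_2\rangle$ contradicts the minimality of $d$. So $m=1$, and $u_1\in V\cap V'$ belongs to both $W$ and $g^*W$. These two spaces contain $1$ and have dimension at most $2$, so both are equal to $\langle1,u_1\rangle$.
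\end{proof}

\begin{cor}\label{Cor:Key}
If $\Gamma$ is not equivalent to a fence, then in suitable coordinates $G\subset\Aff(\A^2)$ or $G\subset\J_n$ for some $n\ge1$.
\end{cor}
\begin{proof}
Choose coordinates with $V=\langle1,x,y\rangle$. If $G$ preserves $V$, then $G\subset\Aff(\A^2)$. Otherwise we may also arrange that $W=\langle1,y\rangle$. For $g\in G$ we then have $g^*y=by+c$ with $b\in\K^*$ and $c\in\K$, and so $g^*x=ax+P(y)$ by Lemma~\ref{Lem:Coord}. If $P\neq0$, then
\[
\deg P\cdot\delta(y)=\delta(g^*x-ax)\le\delta(x).
\]
As $0<\delta(y)<\delta(x)$, we can take $n=\lfloor\delta(x)/\delta(y)\rfloor$.
\end{proof}

\subsection{The action on the curve}
For $r\ge0$, let $A_r=\{f\in A\mid\delta(f)\le r\}$. This vector space is preserved by $\Aut(\Gamma)$. It has finite dimension, because every pole of an element of $A$ is a pole of $x$ or of $y$.

\begin{lem}\label{Lem:AutGamma}
The group $\Aut(\Gamma)$ is a linear algebraic group.
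\end{lem}
\begin{proof}
Take $r$ so large that $x,y\in A_r$. Then $A=\Sym(A_r)/I$ for some ideal $I$, and $\sigma\mapsto(\sigma^*)^{-1}|_{A_r}$ identifies $\Aut(\Gamma)$ with the stabiliser of $I$ in $\GL(A_r)$. This subgroup is closed, being the intersection of the stabilisers of the subspaces $I\cap\Sym^{\le j}(A_r)$, $j\ge0$. The structure so obtained does not depend on $r$, since the matrix entries of $\sigma^*|_{A_r}$ are polynomials in the components of the two vectors $\sigma^*x$ and $\sigma^*y$.
\end{proof}

\begin{lem}\label{Lem:Restriction}
Assume that $\Gamma$ is not equivalent to a fence. Let $H$ be $\Aff(\A^2)$ or $\J_n$ with $n\ge1$, and let $H_\Gamma$ be the stabiliser of $\Gamma$ in $H$. Restriction to $\Gamma$ is an isomorphism from $H_\Gamma$ onto a closed subgroup of $\Aut(\Gamma)$.
\end{lem}
\begin{proof}
The group $H$ preserves the subspaces $U'\subset U$ of $\K[x,y]$ given by
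\[
\begin{array}{ll}
U'=U=\langle1,x,y\rangle&\text{if }H=\Aff(\A^2),\\[2pt]
U'=\langle1,y\rangle,\quad U=\langle1,x,y,y^2,\dots,y^n\rangle&\text{if }H=\J_n.
\end{array}
\]
A non-constant $f\in U$ is a coordinate or a polynomial in $y$, so $\delta(f)>0$ by Lemma~\ref{Lem:Delta}. Hence $U$ embeds in $A$, and we view it as a subspace of $A_r$ for a large $r$. Restriction maps $H_\Gamma$ into the closed subgroup
\[
S=\{\sigma\in\Aut(\Gamma)\mid\sigma^*U=U,\ \sigma^*U'=U'\}.
\]
It is injective, since the two components of an element of $H$ lie in $U$.

Conversely, let $\sigma\in S$, let $g_1,g_2\in U$ be the polynomials representing $\sigma^*x,\sigma^*y$, and put $g=(g_1,g_2)$. If $H=\Aff(\A^2)$, then $1,g_1,g_2$ is a basis of $U$, so $g\in H$. If $H=\J_n$, then $1,g_2$ is a basis of $U'$, so $g_2=by+c$ with $b\ne0$. It follows that $\sigma^*$ preserves $\langle1,y,\dots,y^n\rangle$, so $g_1$ lies outside this subspace, and again $g\in H$. In both cases $g$ restricts to $\sigma$, and in particular $g\in H_\Gamma$.

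Finally, the coefficients of $g$ are the components of $\sigma^*x$ and $\sigma^*y$ in the monomial basis of $U$. So the bijection $H_\Gamma\to S$ and its inverse are both morphisms.
\end{proof}

\begin{rem}
Passing to a separable closure $\K^s$ keeps $\Gamma$ reduced and is unramified at all places, so it replaces $A_r$ by $A_r\otimes\K^s$. The equations and formulas above therefore also describe the $\K^s$-points. Hence the two lemmas remain true if the groups are regarded as smooth group schemes over $\K$.
\end{rem}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
If $\Gamma$ is not equivalent to a fence, Corollary~\ref{Cor:Key} and Lemmas~\ref{Lem:AutGamma} and~\ref{Lem:Restriction} give $ii)$.

Otherwise we may assume that $F\in\K[x]$. An automorphism $g=(g_1,g_2)$ lies in $G$ if and only if $F(g_1)\in\K^*F(x)$. Comparing degrees in $y$, and then in $x$, this forces $g_1=ax+b$ with $a\ne0$. Then $g_2=cy+P(x)$ with $c\neq0$ by Lemma~\ref{Lem:Coord}, which gives $i)$.

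The degree is bounded on $G$ in case $ii)$ and unbounded in case $i)$. Boundedness is unaffected by conjugation, as $\deg(hgh^{-1})\le\deg h\cdot\deg g\cdot\deg h^{-1}$. This proves the last assertion.
\end{proof}

\end{document}
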